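\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}_{\geq 0}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Par}{\mathcal{P}}
\newcommand{\m}{\overline{m}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\td}{\widetilde}
\renewcommand{\bar}{\overline}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\Law}{Law}
\newcommand{\step}[1]{\par\medskip\noindent\emph{Step #1.}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the critical point representation\\ for the sparse stochastic block model}
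\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the mutual information between a sparse two-community stochastic block model and its hidden labels. Dominguez and Mourrat proved that if the associated free energy converges, then its limit is a critical value of an explicit functional. We give a short and self-contained proof of this theorem, in which the only perturbation is to reveal a few labels at random. The proof also shows that the free energy always converges, and that its limit is the largest value of the functional over the fixed points of the cavity map.
\end{abstract}

\section{Introduction}

\subsection{Informal summary of the main results}

Each of $N$ vertices carries a hidden label $\sigma_i^*\in\{-1,+1\}$. The labels are independent with law $P^*$, where $P^*(1)=p\in(0,1)$. We write $\m:=2p-1$ for their mean and $P_N^*$ for the law of $\sigma^*\in\Sigma_N:=\{-1,+1\}^N$. Given constants $0<|\Delta|<c$, we set
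\[
w(z):=c+\Delta z,
\]
and join each pair $\{i,j\}$ independently with probability $w(\sigma_i^*\sigma_j^*)/N$. The problem is to find the limit of the mutual information per vertex between this graph and $\sigma^*$. Up to a sign and an explicit constant, this quantity is a free energy.

The non-rigorous cavity method \cite{DKMZ} expresses the limit through a fixed point of a distributional recursion. For $\Delta<0$, the limit was determined in \cite{AM,CKPZ} when $p=1/2$ and in \cite{DM1} for all $p$. For $\Delta>0$ and $p=1/2$, it was determined in \cite{YP}, building on \cite{ACGP}. For general parameters, Dominguez and Mourrat \cite{DM2} showed that if an enriched version of the free energy converges, then its limit is the value of an explicit functional at some fixed point. Their argument parallels that of \cite{CM} for spin glasses. It first treats the points where the limit is differentiable, which are dense by an infinite-dimensional Rademacher theorem. At these points it applies the multioverlap concentration theorem of \cite{BP}, which requires a Gaussian perturbation and an infinite family of exponential ones.

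The proof given here uses neither of these theorems, nor any differentiability of the limit. It has three steps.
\begin{enumerate}
\item We reveal, or \emph{pin}, each label with a small probability. The posterior mean of a label is a bounded martingale in the pinning parameter, so for most values of this parameter a few more pins hardly move it. This fact gives all the asymptotic independence we need.
\item Adding one vertex then produces a fixed point at which the functional bounds the free energy from above.
\item The laws of the posterior means at different pinning levels are comparable in the convex order, and the quadratic form in the functional is non-negative on differences of comparable laws. By a maximum principle, every fixed point then bounds the free energy from below.
\end{enumerate}
The two bounds match, so convergence need not be assumed. To our knowledge, it was not previously known for general $\Delta>0$ and $p\neq1/2$. Beyond basic facts on Poisson processes and mutual information, we quote only the Efron--Stein inequality and Strassen's theorem.

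Several ingredients come from earlier work. Pinning is taken from \cite{Mon,CKPZ}, and was used to derive cavity equations in \cite{CP}. The cavity bound follows the scheme of \cite{ASS}, and the derivative formulas are those of \cite{DM1}. Deducing the concentration of observables from that of the free energy is a standard device, used for instance in \cite{BP}. Lemmas~\ref{l.order} and \ref{l.iteration} adapt arguments from coding theory, where they concern symmetric channels ordered by degradation; see \cite[Section~II and Lemma~45]{KYMP}. The maximum principle is an elementary case of the comparison argument for viscosity solutions \cite{CL}, and monotonicity of overlaps was used to obtain a one-sided Hamilton--Jacobi bound for non-convex spin glasses in \cite{Mou}. The main new point is to use the convex order along the pinning parameter, in Lemma~\ref{l.super}.

\subsection{Precise statement of the main results}

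Let $\M_+$ be the set of finite non-negative measures on $[-1,1]$, with the weak topology, and let $|\mu|$ be the total mass of $\mu$. The probability measures with mean $\m$ form a compact subset $\M_p$.

For $(t,\mu)\in\Rp\times\M_+$ and $N\geq 2c$, the enriched model of \cite{DM2} consists of a random collection of \emph{tests}. There are $\Poi\big(t\binom N2\big)$ tests $a=(i,j)$ drawn uniformly from $\{1,\ldots,N\}^2$, for which we set $w_a(\sigma):=w(\sigma_i\sigma_j)$. For each $i$, there is also a test $a=(i,x)$ for every point $x$ of a Poisson process with intensity $N\mu$, for which we set $w_a(\sigma):=w(\sigma_ix)$. Given $\sigma^*$, the tests are independently declared positive with probability $w_a(\sigma^*)/N$, and negative otherwise. The enriched Hamiltonian and free energy are
\begin{align*}
H_N^{t,\mu}(\sigma)&:=\sum_{a\text{ positive}}\log w_a(\sigma)+\sum_{a\text{ negative}}\log\Big(1-\frac{w_a(\sigma)}N\Big),\\
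\bar F_N(t,\mu)&:=\frac1N\E\log\sum_{\sigma\in\Sigma_N}e^{H_N^{t,\mu}(\sigma)}P_N^*(\sigma).
\end{align*}
The original model corresponds to $(t,\mu)=(1,0)$; see \cite[Section~1.2]{DM2}.

The limit is described by a problem with a single label $\epsilon^*\sim P^*$. Given $\epsilon^*$, we observe a Poisson process $\Pi$ with intensity $w(\epsilon^*x)\ud\mu(x)$. Its likelihood is
\[
L_\mu(\epsilon,\Pi):=\exp\Big(-\int w(\epsilon x)\ud\mu(x)\Big)\prod_{x\in\Pi}w(\epsilon x),
\]
where points are always counted with multiplicity. We define
\[
\psi(\mu):=\E\log\sum_{\epsilon=\pm1}P^*(\epsilon)L_\mu(\epsilon,\Pi),\qquad
T(\mu):=\Law\bigg(\frac{\sum_\epsilon\epsilon P^*(\epsilon)L_\mu(\epsilon,\Pi)}{\sum_\epsilon P^*(\epsilon)L_\mu(\epsilon,\Pi)}\bigg).
\]
Thus $T(\mu)\in\M_p$ is the law of $\E[\epsilon^*\mid\Pi]$. With
\[
g(z):=w(z)\log w(z)-w(z),\qquad Q(\nu,\eta):=\iint g(xy)\ud\nu(x)\ud\eta(y),
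\]
the cavity map and the functional are given, for $\nu\in\M_p$, by
\begin{equation}\label{e.Gamma}
\Gamma_{t,\mu}(\nu):=T(\mu+t\nu),\qquad \Par_{t,\mu}(\nu):=\psi(\mu+t\nu)-\frac t2Q(\nu,\nu).
\end{equation}

\begin{theorem}\label{t.main}
For every $(t,\mu)\in\Rp\times\M_+$, the map $\Gamma_{t,\mu}$ has a fixed point in $\M_p$, and
\begin{equation}\label{e.main}
\lim_{N\to\infty}\bar F_N(t,\mu)=f(t,\mu):=\max\big\{\Par_{t,\mu}(\nu)\mid\nu\in\M_p,\ \Gamma_{t,\mu}(\nu)=\nu\big\}.
\end{equation}
\end{theorem}

In particular, the limit equals $\Par_{t,\mu}(\nu^*)$ for some fixed point $\nu^*$. This is \cite[Theorem~1.1]{DM2}, without its assumption of convergence.

\begin{remark}
The formula for $\Gamma_{t,\mu}$ in \cite[(1.6)]{DM2} has $e^{-\epsilon\m}$ in place of $\exp(-\Delta\epsilon\int x\ud(\mu+t\nu))$. This is a misprint: the map as printed does not take values in $\M_p$ when $t=0$, $\mu=0$ and $p\neq1/2$. The map used in the proofs there, see \cite[(5.2) and Lemma~5.6]{DM2}, is the one in \eqref{e.Gamma}.
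\end{remark}

The description of the posterior in \cite[Theorem~1.2]{DM2} follows with little extra work, and it needs neither a subsequence nor a perturbation. See \cite{CI} for a related result on Gaussian models. Let $(\sigma^\ell)_{\ell\geq1}$ be replicas, that is, conditionally independent samples from the law of $\sigma^*$ given the tests and their outcomes.

\begin{theorem}\label{t.array}
Suppose that $\mu$ has a smooth and strictly positive density, and that $f(t,\cdot)$ is Gateaux differentiable at $\mu$. Then the maximizer $\nu^*$ in \eqref{e.main} is unique, and the derivative is $\eta\mapsto Q(\nu^*,\eta)$. The finite-dimensional distributions of $(\sigma_i^\ell)$ converge to those of the following array: draw $(y_i)_{i\geq1}$ independently from $\nu^*$, and then draw independent signs $\sigma_i^\ell$ with means $y_i$. The same convergence holds for the perturbed Gibbs measure of \cite[Section~4]{DM2}, with any choice of the perturbation parameters.
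\end{theorem}

\subsection{Organization of the paper}

Section~\ref{s.reg} introduces a Poisson version of the model and computes the derivatives of its free energy. Sections~\ref{s.pin}, \ref{s.cavity} and \ref{s.select} carry out the three steps above and complete the proof of Theorem~\ref{t.main}. Section~\ref{s.array} deduces Theorem~\ref{t.array}.

\section{Regularity properties of the free energy}\label{s.reg}

In this section we discard the negative tests, add the pins, and record the basic properties of the resulting model. The letter $C$ denotes a constant that depends only on $p$, $c$, $\Delta$ and on upper bounds for $t$ and $|\mu|$. Recall that a Poisson process $\Pi$ with finite intensity $v\ud\lambda$ satisfies
\begin{equation}\label{e.series}
\E\,\Phi(\Pi)=\sum_{k\geq0}\frac1{k!}\int e^{-\int v\ud\lambda}\,v(a_1)\cdots v(a_k)\,\Phi(a_1,\ldots,a_k)\ud\lambda^{\otimes k}(a).
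\end{equation}

For $\theta\geq0$, the data $\D=\D_N(t,\mu,\theta)$ consist of the following observations, which are independent given $\sigma^*$:
\begin{itemize}
\item for each $i<j$, a number $A_{ij}\sim\Poi\big(tw(\sigma_i^*\sigma_j^*)/N\big)$ of edges;
\item for each $i$, a Poisson process $\Pi_i$ with intensity $w(\sigma_i^*x)\ud\mu(x)$;
\item a list of $\Poi(N\theta)$ independent uniform vertices, with their labels.
\end{itemize}
The set $S$ of listed vertices contains each vertex independently with probability $1-e^{-\theta}$. We define
\begin{gather*}
H(\sigma):=\sum_{i<j}\Big(A_{ij}\log w(\sigma_i\sigma_j)-\frac tNw(\sigma_i\sigma_j)\Big)+\sum_i\log L_\mu(\sigma_i,\Pi_i),\\
Z:=\sum_{\sigma:\,\sigma_S=\sigma_S^*}e^{H(\sigma)}P_N^*(\sigma),\qquad F_N(t,\mu,\theta):=\frac1N\E\log Z.
\end{gather*}
By Bayes' formula, the associated Gibbs average $\langle\cdot\rangle$ is the expectation under the law of $\sigma^*$ given $\D$. We write
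\[
x_i:=\langle\sigma_i\rangle,\qquad \nu_N(t,\mu,\theta):=\Law(x_1)\in\M_p.
\]
Note that $F_N(0,\mu,0)=\psi(\mu)$ and $\nu_N(0,\mu,0)=T(\mu)$.

The functions $F_N$, $\nu_N$ and $\E g(\langle\sigma_1\sigma_2\rangle)$ are continuous in $(t,\mu,\theta)$, and hence so are $\psi$ and $T$. Indeed, \eqref{e.series} writes the relevant expectations as series with continuous terms. These converge locally uniformly, because $|\log Z|$ grows at most linearly in the number of edges and points.

Increasing $t$ or $\theta$, or adding a measure to $\mu$, amounts to making further observations. By Jensen's inequality, this can only increase the expectation of a convex function of $x_1$ or of $\langle\sigma_1\sigma_2\rangle$. We refer to this fact as \emph{monotonicity}.

\begin{lemma}\label{l.der}
For every $\eta\in\M_+$, we have
\begin{equation}\label{e.der}
\partial_tF_N=\frac{N-1}{2N}\E g(\langle\sigma_1\sigma_2\rangle),\qquad
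\frac{\mathrm d}{\mathrm dh}F_N(t,\mu+h\eta,\theta)=Q\big(\nu_N(t,\mu+h\eta,\theta),\eta\big),
\end{equation}
and $F_N$ is convex in $t$ and in $h$. If $Z^s$ and $x_i^s$ denote the values of $Z$ and $x_i$ after $\D$ is supplemented by the observations that raise $\mu$ to $\mu+s\delta_y$, then
\begin{equation}\label{e.der.cond}
\E[\log Z^h-\log Z\mid\D]=\int_0^h\sum_i\E[g(x_i^sy)\mid\D]\ud s.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that we observe, in addition to $\D$, a Poisson process $\Lambda$ with intensity $h\,w_a(\sigma^*)\ud\lambda(a)$, where $\lambda$ is a finite measure on tests. This multiplies $Z$ by $\big\langle e^{-h\int w_a\ud\lambda}\prod_{a\in\Lambda}w_a\big\rangle$. In \eqref{e.series}, the terms with $k\geq2$ contribute $O(h^2)$. The conditional expectation of the increase in $\log Z$ is therefore
\[
h\int\big(\langle w_a\rangle\log\langle w_a\rangle-\langle w_a\rangle\big)\ud\lambda(a)+O(h^2),
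\]
with an error bound that does not depend on $\D$. Since $w$ is affine, the integrand is $g(\langle\sigma_i\sigma_j\rangle)$ for $a=(i,j)$, and $g(x_iy)$ for $a=(i,y)$. Summing over small increments gives \eqref{e.der} and \eqref{e.der.cond}. The derivatives in \eqref{e.der} are non-decreasing by monotonicity, since $g''=\Delta^2/w>0$.
\end{proof}

In particular,
\begin{equation}\label{e.der.psi}
\frac{\mathrm d}{\mathrm dh}\psi(\mu+h\eta)=Q\big(T(\mu+h\eta),\eta\big).
\end{equation}
The pins multiply $Z$ by the posterior probability of the revealed labels. They therefore decrease $\E\log Z$ by a conditional entropy, which is at most $\E|S|\log2$. Hence
\begin{equation}\label{e.pin.cost}
F_N(t,\mu,0)-\theta\leq F_N(t,\mu,\theta)\leq F_N(t,\mu,0).
\end{equation}

\begin{lemma}\label{l.var}
We have $\Var(\log Z)\leq CN$.
\end{lemma}

\begin{proof}
The Efron--Stein inequality \cite[Theorem~3.1]{BLM} states that if $X$ is a square-integrable function of independent variables $(V_k)$, and $X_k$ is a function of all of them but $V_k$, then $\Var X\leq\sum_k\E(X-X_k)^2$. We apply it to the variables $(\sigma_i^*,\Pi_i,\mathbf 1_{i\in S})$ and to independent uniform variables $U_{ij}$ that generate $A_{ij}$ from $\sigma_i^*\sigma_j^*$. Deleting vertex $i$ changes $\log Z$ by at most $C(1+|\Pi_i|+\sum_jA_{ij})$, whose second moment is at most $C$. Setting $A_{ij}$ to zero changes $\log Z$ by at most $CA_{ij}$, whose second moment is at most $C/N$.
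\end{proof}

\begin{lemma}\label{l.equiv}
We have $|\bar F_N(t,\mu)-F_N(t,\mu,0)|\leq C/N$.
\end{lemma}

\begin{proof}
The tests form a Poisson process whose intensity $\lambda$ has mass $O(N^2)$. The positive tests, other than the loops $(i,i)$, are distributed as $\D:=\D_N(t',\mu,0)$ with $t':=t(N-1)/N$. By \eqref{e.der}, it suffices to compare $\bar F_N(t,\mu)$ with $F_N(t',\mu,0)$. Positive loops carry no information. Writing $Y$ for the negative tests and $I$ for mutual information, Bayes' formula gives
\[
N\bar F_N(t,\mu)=\E H_N^{t,\mu}(\sigma^*)-I(\sigma^*;\D,Y),\qquad NF_N(t',\mu,0)=\E H(\sigma^*)-I(\sigma^*;\D).
\]
Both expected Hamiltonians equal $\frac1N\E\int(w_a\log w_a-w_a)(\sigma^*)\ud\lambda(a)+O(1)$. Given $\sigma^*$, the process $Y$ is independent of $\D$, and is Poisson with intensity $\rho\ud\lambda$, where $\rho(a):=1-w_a(\sigma^*)/N$. We bound $I(\sigma^*;Y)$ by the relative entropy with respect to a Poisson process of intensity $\lambda$, and get
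\[
0\leq I(\sigma^*;\D,Y)-I(\sigma^*;\D)\leq I(\sigma^*;Y)\leq\E\int(\rho\log\rho-\rho+1)\ud\lambda\leq C,
\]
since $\rho\log\rho-\rho+1\leq(\rho-1)^2\leq4c^2/N^2$.
\end{proof}

\section{Concentration through pinning}\label{s.pin}

In this section we show that for most $\theta$, the posterior factorizes over finitely many vertices and their posterior means are asymptotically independent. Let $\kappa:=N^{-1/3}$. For given $(N,t,\mu)$, let $q(\theta):=\E x_1^2$ and
\[
r_N(t,\mu,\theta):=q(\theta+\kappa)-q(\theta).
\]
We call $(t,\mu,\theta)$ \emph{stable} if $r_N\leq N^{-1/6}$. Since $q$ is non-decreasing with values in $[0,1]$, we have $\int_0^\infty r_N\ud\theta\leq\kappa$. Thus, for every $(t,\mu)$,
\begin{equation}\label{e.stable}
\text{the set of unstable $\theta$ has Lebesgue measure at most $N^{-1/6}$.}
\end{equation}

Raising $\theta$ to $\theta+\kappa$ reveals a list of $M\sim\Poi(N\kappa)$ \emph{fresh pins}. If an observation $Y$ is a function of this labelled list and of independent randomness, then orthogonality of martingale increments gives
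\begin{equation}\label{e.key}
\E\big(\E[\sigma_i^*\mid\D,Y]-x_i\big)^2\leq r_N\qquad\text{for every }i.
\end{equation}
We will apply this to a family of conditionally independent Poisson variables with means
\begin{equation}\label{e.thin}
h\,w(\sigma_i^*y),\quad i\leq N,\qquad\text{where }y\in[-1,1]\text{ and }h\leq\kappa/(2c).
\end{equation}
Such a family is obtained by keeping each occurrence of $i$ in the fresh list with probability $hw(\sigma_i^*y)/\kappa\leq1$.

We also note that
\begin{equation}\label{e.dense}
\text{$1$, $x$, and the functions $x\mapsto g(xy)$, $|y|\leq1$, span a dense subspace of $C[-1,1]$.}
\end{equation}
Indeed, differentiating $n$ times at $y=0$ shows that the closed span contains $g^{(n)}(0)x^n$, and $g^{(n)}(0)\neq0$ for $n\geq2$ because $g''=\Delta^2/w$.

\begin{proposition}\label{p.indep}
Consider a sequence of parameters $(N,t,\mu,\theta)$ along which $N\to\infty$, both $t$ and $|\mu|$ stay bounded, $r_N\to0$, and $\nu_N\to\nu$. Let $i_1,i_2,\ldots$ be uniform vertices, independent of each other and of $(\sigma^*,\D)$. For every $k\geq1$,
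\begin{equation}\label{e.indep}
\langle\sigma_{i_1}\cdots\sigma_{i_k}\rangle-x_{i_1}\cdots x_{i_k}\to0\ \text{ in }L^2,\qquad \Law(x_{i_1},\ldots,x_{i_k})\to\nu^{\otimes k}.
\end{equation}
In particular, $\partial_tF_N\to\frac12Q(\nu,\nu)$.
\end{proposition}

\begin{proof}
The last claim follows from \eqref{e.der} and the case $k=2$. We prove the two parts of \eqref{e.indep} in turn.
\step{1: factorization}
Take $i_1,\ldots,i_M$ as the fresh pins, and let $x_i^{(k)}$ be the posterior mean of $\sigma_i^*$ given $\D$, the vertices $i_1,\ldots,i_k$, and their labels. This is a martingale in $k$ and $M$ is independent of it, so
\[
r_N=\E\big(x_i^{(M)}-x_i\big)^2\geq\P\{M\geq k\}\,\E\big(x_i^{(k)}-x_i\big)^2.
\]
By the tower property,
\[
\langle\sigma_i\sigma_{i_1}\cdots\sigma_{i_k}\rangle-x_i\langle\sigma_{i_1}\cdots\sigma_{i_k}\rangle=\E\big[(x_i^{(k)}-x_i)\sigma_{i_1}^*\cdots\sigma_{i_k}^*\mid\D,i_1,\ldots,i_k\big].
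\]
As $\P\{M\geq k\}\to1$, this tends to zero in $L^2$, uniformly in $i$. Taking $i=i_{k+1}$ gives the first part of \eqref{e.indep} by induction.
\step{2: self-averaging}
Given $\D$, the variables $x_{i_j}$ are independent samples from the empirical measure of $(x_i)_{i\leq N}$, whose expectation is $\nu_N$. It is therefore enough to show that
\[
\Var\Big(\frac1N\sum_i\phi(x_i)\Big)\to0
\]
for every $\phi\in C[-1,1]$, and by \eqref{e.dense} only $\phi(x)=x$ and $\phi(x)=g(xy)$ need to be checked. In the first case, the average is the conditional expectation of $\frac1N\sum_i\sigma_i^*$, so its variance is at most $1/N$. In the second case, let $h:=\kappa/(2c)$ and
\[
X:=\frac1{Nh}\E[\log Z^h-\log Z\mid\D],
\]
in the notation of \eqref{e.der.cond}. For $s\leq h$, the observations that raise $\mu$ to $\mu+s\delta_y$ have the form \eqref{e.thin}, so $\E(x_i^s-x_i)^2\leq r_N$. Hence \eqref{e.der.cond} and Lemma~\ref{l.var} give, respectively,
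\[
\Big\|X-\frac1N\sum_ig(x_iy)\Big\|_{L^2}\leq C\sqrt{r_N}\qquad\text{and}\qquad\Var X\leq\frac{CN}{(Nh)^2}\leq CN^{-1/3}.\qedhere
\]
\end{proof}

\section{Cavity computation}\label{s.cavity}

In this section we prove the upper bound in Theorem~\ref{t.main}. We fix $(t,\mu)$ and set
\[
t_N:=\frac{tN}{N+1},\qquad B_N(\theta):=(N+1)F_{N+1}(t,\mu,\theta)-NF_N(t,\mu,\theta).
\]

\begin{lemma}\label{l.cavity}
We have $B_N(\theta)\leq C$. Moreover, consider a sequence of pairs $(N,\theta)$ along which $N\to\infty$, $\theta\to0$, $r_N(t_N,\mu,\theta)\to0$ and $\nu_N(t_N,\mu,\theta)\to\nu$. Then
\[
\Gamma_{t,\mu}(\nu)=\nu\qquad\text{and}\qquad\limsup B_N(\theta)\leq\Par_{t,\mu}(\nu).
\]
\end{lemma}

\begin{proof}
Let $Z$, $x_i$ and $\langle\cdot\rangle$ refer to $\D=\D_N(t_N,\mu,\theta)$. Since $t_N/N=t/(N+1)$, adding a vertex $0$ with label $\epsilon^*$ gives the model $\D_{N+1}(t,\mu,\theta)$, whose partition function and posterior means we denote by $Z'$ and $x_i'$. Let $i_1,\ldots,i_k$ be the neighbours of $0$, with multiplicity, and let $\Pi_0=\{z_1,\ldots,z_\ell\}$. By convexity in $t$ and the identity $N(t-t_N)=t_N$,
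\begin{equation}\label{e.B}
B_N(\theta)\leq\E\log(Z'/Z)-t_N\,\partial_tF_N(t_N,\mu,\theta).
\end{equation}
Since $|\log(Z'/Z)|\leq C(1+k+\ell)$, we get $B_N(\theta)\leq C$. The same estimate shows that the event that $0$ is pinned, which has probability at most $\theta$ and is independent of $(k,\ell)$, is negligible in the limit.
\step{1: the new vertex}
Write $\bar\sigma:=\frac1N\sum_{i=1}^N\sigma_i$. When $0$ is not pinned, we have
\[
\frac{Z'}Z=\zeta_++\zeta_-,\qquad x_0'=\frac{\zeta_+-\zeta_-}{\zeta_++\zeta_-},
\]
where
\[
\zeta_\epsilon:=P^*(\epsilon)L_\mu(\epsilon,\Pi_0)\Big\langle e^{-t_Nw(\epsilon\bar\sigma)}\prod_{j\leq k}w(\epsilon\sigma_{i_j})\Big\rangle.
\]
Let $\Phi(\zeta)$ be either $\log(\zeta_++\zeta_-)$ or a continuous function of $(\zeta_+-\zeta_-)/(\zeta_++\zeta_-)$. Applying \eqref{e.series} to the neighbours and to $\Pi_0$, and averaging over $(\epsilon^*,\sigma^*)$ given $\D$, we obtain
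\begin{equation}\label{e.cavity.series}
\E\,\Phi(\zeta)=\sum_{k,\ell\geq0}\frac{t_N^k}{k!\,\ell!}\int\E\big[(\zeta_++\zeta_-)\Phi(\zeta)\big]\ud\mu^{\otimes\ell}(z).
\end{equation}
On the right side, $i_1,\ldots,i_k$ are independent uniform vertices, as in Proposition~\ref{p.indep}.

Fix $k$, $\ell$ and $z$. We have $\E\langle|\bar\sigma-\m|\rangle=\E|\frac1N\sum_i\sigma_i^*-\m|\to0$. Expanding the product over $j$ and using \eqref{e.indep}, we see that the pair $(\zeta_+,\zeta_-)$ converges in law to the pair with entries
\[
P^*(\epsilon)L_\mu(\epsilon,\Pi_0)\,e^{-tw(\epsilon\m)}\prod_{j\leq k}w(\epsilon y_j)=P^*(\epsilon)L_{\mu+t\nu}\big(\epsilon,\{z_1,\ldots,z_\ell,y_1,\ldots,y_k\}\big),
\]
where the $y_j$ are independent with law $\nu$. The equality uses that $\nu$ has mean $\m$. Since $|\log\zeta_\epsilon|\leq C(1+k+\ell)$, we may pass to the limit in \eqref{e.cavity.series} by dominated convergence. By superposition, the limit is the series \eqref{e.series} for the single-label problem with measure $\mu+t\nu$. Therefore
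\[
\E\log(Z'/Z)\to\psi(\mu+t\nu)\qquad\text{and}\qquad\Law(x_0')\to\Gamma_{t,\mu}(\nu).
\]
With \eqref{e.B} and Proposition~\ref{p.indep}, this proves the bound on $\limsup B_N(\theta)$.
\step{2: the fixed point equation}
The edges at $0$ have the form \eqref{e.thin} with $h=t/(N+1)$ and $y=\epsilon^*$, once $N$ is large. All the data attached to $0$ can thus be generated from the fresh pins and independent randomness. By \eqref{e.key}, we have $\E(x_1'-x_1)^2\leq r_N\to0$, so $\Law(x_1')\to\nu$. By symmetry, $x_1'$ and $x_0'$ have the same law, and hence $\Gamma_{t,\mu}(\nu)=\nu$.
\end{proof}

\begin{proposition}\label{p.upper}
There is a fixed point $\nu\in\M_p$ of $\Gamma_{t,\mu}$ with $\limsup_NF_N(t,\mu,0)\leq\Par_{t,\mu}(\nu)$.
\end{proposition}

\begin{proof}
Let $b:=\limsup_NF_N(t,\mu,0)$ and $\delta>0$. Telescoping and \eqref{e.pin.cost} give
\[
\limsup_{N\to\infty}\frac1\delta\int_0^\delta B_N(\theta)\ud\theta\geq\limsup_{N\to\infty}\frac1\delta\int_0^\delta F_N(t,\mu,\theta)\ud\theta\geq b-\delta.
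\]
By \eqref{e.stable} and the bound $B_N\leq C$, there are thus $N\geq1/\delta$ and $\theta\leq\delta$ such that $(t_N,\mu,\theta)$ is stable and $B_N(\theta)\geq b-2\delta$. We let $\delta\to0$ along a sequence for which $\nu_N(t_N,\mu,\theta)$ converges, and apply Lemma~\ref{l.cavity}.
\end{proof}

\section{Critical point selection}\label{s.select}

In this section we prove the matching lower bound. The fixed points of $\Gamma_{t,\mu}$ form a non-empty compact set, so the maximum $f(t,\mu)$ in \eqref{e.main} is attained. The function $f$ is upper semicontinuous, since $\M_p$ is compact and $\Gamma$ and $\Par$ are jointly continuous.

For $\nu,\nu'\in\M_p$, we write $\nu\preceq\nu'$ if $\int\phi\ud\nu\leq\int\phi\ud\nu'$ for every continuous convex $\phi$. Strassen's theorem \cite{Str} states that this holds if and only if there is a pair $(y,y')$ with marginals $\nu$ and $\nu'$ such that $\E[y'\mid y]=y$. Monotonicity says that $T(\mu)\preceq T(\mu+\eta)$ for $\eta\in\M_+$, and that $\nu_N$ is non-decreasing in $\theta$ for this order.

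\begin{lemma}\label{l.order}
If $\nu\preceq\nu'$ and $\eta\preceq\eta'$, then $Q(\nu'-\nu,\eta'-\eta)\geq0$ and $\Gamma_{t,\mu}(\nu)\preceq\Gamma_{t,\mu}(\nu')$.
\end{lemma}

\begin{proof}
We have
\[
\partial_y^2\partial_x^2\,g(xy)=\partial_y^2\,\frac{\Delta^2y^2}{c+\Delta xy}=\frac{2c^2\Delta^2}{(c+\Delta xy)^3}>0.
\]
Hence $x\mapsto\int g(xy)\ud(\eta'-\eta)(y)$ is convex, which gives the first claim.

Let $\pi$ be the law of a Strassen pair for $\nu\preceq\nu'$. In the single-label problem with measure $\mu$, observe in addition a Poisson process of pairs with intensity $tw(\epsilon^*y')\ud\pi(y,y')$. The likelihood involves only the second coordinates, so the posterior mean has law $T(\mu+t\nu')$. Since $w$ is affine, the first coordinates form a Poisson process with intensity $tw(\epsilon^*y)\ud\nu(y)$. If we keep only these, the posterior mean has law $T(\mu+t\nu)$. Jensen's inequality gives the second claim.
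\end{proof}

\begin{lemma}\label{l.iteration}
If $\nu\preceq\Gamma_{t,\mu}(\nu)$ or $\Gamma_{t,\mu}(\nu)\preceq\nu$, then $\Par_{t,\mu}(\nu)\leq f(t,\mu)$.
\end{lemma}

\begin{proof}
We drop the subscripts and treat the case $\nu\preceq\nu':=\Gamma(\nu)$; in the other case, every relation $\preceq$ below is reversed. For $s\in[0,1]$, the measure $\nu_s:=(1-s)\nu+s\nu'$ satisfies $\nu\preceq\nu_s\preceq\nu'$, so $\nu_s\preceq\Gamma(\nu)\preceq\Gamma(\nu_s)$. By \eqref{e.der.psi}, the function $(a,b)\mapsto\psi(\mu+a\nu+b\nu')$ is continuously differentiable, and Lemma~\ref{l.order} gives
\[
\frac{\mathrm d}{\mathrm ds}\Par(\nu_s)=t\,Q\big(\Gamma(\nu_s)-\nu_s,\nu'-\nu\big)\geq0.
\]
By induction, the iterates $\Gamma^n(\nu)$ are monotone for $\preceq$, and $\Par$ is non-decreasing along them. Their moments converge, because every polynomial on $[-1,1]$ is a difference of convex functions. They therefore converge to a fixed point, at which $\Par$ is at least $\Par(\nu)$.
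\end{proof}

We now fix $\delta\in(0,1]$ and average over the pinning parameter:
\[
\td F_N(t,\mu):=\frac1\delta\int_0^\delta F_N(t,\mu,\theta)\ud\theta,\qquad\td\nu_N(t,\mu):=\frac1\delta\int_0^\delta\nu_N(t,\mu,\theta)\ud\theta.
\]
By \eqref{e.der}, the derivative of $\td F_N(t,\cdot)$ in a direction $\eta\in\M_+$ is $Q(\td\nu_N,\eta)$.

\begin{lemma}\label{l.super}
As $N\to\infty$, we have $\partial_t\td F_N\geq\frac12Q(\td\nu_N,\td\nu_N)-o(1)$, uniformly for $t$ and $|\mu|$ in bounded sets.
\end{lemma}

\begin{proof}
Write $\nu^\theta:=\nu_N(t,\mu,\theta)$. By Proposition~\ref{p.indep} and the compactness of $\M_p$, the bounded quantity $\partial_tF_N-\frac12Q(\nu^\theta,\nu^\theta)$ tends to zero uniformly over stable parameters with $t$ and $|\mu|$ bounded. By \eqref{e.stable}, its average over $\theta\in[0,\delta]$ also tends to zero uniformly. Finally, any two of the measures $\nu^\theta$ are comparable, so Lemma~\ref{l.order} gives
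\[
\frac1\delta\int_0^\delta Q(\nu^\theta,\nu^\theta)\ud\theta-Q(\td\nu_N,\td\nu_N)=\frac1{2\delta^2}\int_0^\delta\!\!\int_0^\delta Q(\nu^\theta-\nu^{\theta'},\nu^\theta-\nu^{\theta'})\ud\theta\ud\theta'\geq0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
By Lemma~\ref{l.equiv} and Proposition~\ref{p.upper}, it remains to show that $\liminf_NF_N(t,\mu,0)\geq f(t,\mu)$. Fix $\tau>0$, and consider on $[0,\tau]\times\M_+$ the function
\[
W_N(t,\mu):=f(t,\mu)-\td F_N(t,\mu)-\delta(2t+|\mu|).
\]
By \eqref{e.der}, \eqref{e.der.psi} and \eqref{e.pin.cost}, both $f$ and $\td F_N$ are within $2\tau\|g\|_\infty+1$ of $\psi(\mu)$. Since $W_N$ is upper semicontinuous and sets of measures of bounded mass are relatively compact, $W_N$ attains its maximum at a point $(t,\mu)$ with $|\mu|$ bounded independently of $N$. We claim that $t=0$ when $N$ is large.

Suppose that $t>0$. Let $\nu$ be a maximizer in \eqref{e.main} at $(t,\mu)$, and set $\td\nu:=\td\nu_N(t,\mu)$ and $\eta:=(\nu+\td\nu)/2$. For $h\in[0,t]$, monotonicity gives
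\[
\Gamma_{t-h,\mu}(\nu)\preceq\nu\preceq\Gamma_{t,\mu+h\eta}(\nu).
\]
By Lemma~\ref{l.iteration},
\[
\Par_{t-h,\mu}(\nu)\leq f(t-h,\mu)\qquad\text{and}\qquad\Par_{t,\mu+h\eta}(\nu)\leq f(t,\mu+h\eta),
\]
with equality at $h=0$. Along each of these two segments, the function obtained from $W_N$ by replacing $f$ with $\Par_{\cdot,\cdot}(\nu)$ is thus maximal at $h=0$. We differentiate there, using \eqref{e.der.psi} and $T(\mu+t\nu)=\nu$, and find
\[
\partial_t\td F_N(t,\mu)+2\delta\leq\tfrac12Q(\nu,\nu)\qquad\text{and}\qquad Q(\nu,\eta)-Q(\td\nu,\eta)\leq\delta.
\]
The second inequality reads $\frac12Q(\nu,\nu)\leq\frac12Q(\td\nu,\td\nu)+\delta$. Hence $\partial_t\td F_N(t,\mu)\leq\frac12Q(\td\nu,\td\nu)-\delta$, which contradicts Lemma~\ref{l.super} for large $N$. This proves the claim.

Since $f(0,\mu)=\psi(\mu)\leq\td F_N(0,\mu)+\delta$, we conclude that $W_N\leq\delta$ for large $N$. For all $(t,\mu)\in[0,\tau]\times\M_+$, we then have
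\[
F_N(t,\mu,0)\geq\td F_N(t,\mu)\geq f(t,\mu)-\delta(1+2t+|\mu|).
\]
As $\delta$ and $\tau$ are arbitrary, the theorem follows.
\end{proof}

\section{The limit of the posterior}\label{s.array}

In this section we show that at a point of differentiability, $r_N$ tends to zero already at $\theta=0$, so that no pins are needed.

\begin{proof}[Proof of Theorem~\ref{t.array}]
Let $\nu^*$ be a maximizer, and let $\eta$ have a smooth positive density. For small $h$ of either sign, $\mu+h\eta$ belongs to $\M_+$, and $\Gamma_{t,\mu+h\eta}(\nu^*)$ is comparable with $\nu^*$. Lemma~\ref{l.iteration} gives $f(t,\mu+h\eta)\geq\Par_{t,\mu+h\eta}(\nu^*)$, with equality at $h=0$. The derivative of $f(t,\cdot)$ in the direction $\eta$ is therefore $Q(\nu^*,\eta)$. Such measures $\eta$ are dense in $\M_+$, so this identifies the Gateaux derivative. By \eqref{e.dense}, it also determines $\nu^*$.

In both models of the statement, the data consist of $\D=\D_N(t',\mu,0)$ with $t'\to t$, and of an observation $Y$ that is independent of $\D$ given $\sigma^*$, preserves the symmetry between vertices, and satisfies $I(\sigma^*;Y)=o(N)$. For the unperturbed model, this was shown in Lemma~\ref{l.equiv}. The perturbed model of \cite{DM2} has $t'=t(N-1)/(N+1)$, and $Y$ contains two further parts. One is a Gaussian observation of $\sigma^*$ with vanishing signal-to-noise ratio. The other consists, for each $k\geq1$, of $\Poi(s_N)$ observations of single labels, each carrying information $O(4^{-k})$, where $s_N=o(N)$.

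Let $\theta\in\{0,\kappa\}$, and replace the prior $P_N^*$ in $Z$ by the law of $\sigma^*$ given $Y$. This changes $\E\log Z$ by $I(\D;Y)\leq I(\sigma^*;Y)=o(N)$, and Lemma~\ref{l.der} remains valid with the same proof. The free energy at $(t',\mu+h\eta,\theta)$ is thus a convex function of $h$ that converges to $f(t,\mu+h\eta)$, so its derivative at $h=0$ converges to $Q(\nu^*,\eta)$. By \eqref{e.der} and \eqref{e.dense}, the law of the posterior mean of $\sigma_1^*$ converges to $\nu^*$. This holds for both values of $\theta$, and both with and without $Y$.

Comparing second moments, we see that $r_N\to0$ at $\theta=0$, with and without $Y$, and that observing $Y$ moves each $x_i$ by $o(1)$ in $L^2$. Proposition~\ref{p.indep} applies without $Y$, so the second part of \eqref{e.indep} also holds with $Y$. The first part holds with $Y$ as well, since its proof uses only that $r_N\to0$. By symmetry, the random vertices can be replaced by fixed distinct ones. For finite sets of vertices $J_1,\ldots,J_n$, we obtain
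\[
\E\prod_{\ell\leq n}\prod_{i\in J_\ell}\sigma_i^\ell\;\longrightarrow\;\E\prod_{\ell\leq n}\prod_{i\in J_\ell}y_i.
\]
These moments determine the finite-dimensional distributions of the array.
\end{proof}

\end{document}
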